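# A sharp stability criterion for Hawkes processes with inhibition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask when a continuous-time Hawkes process whose memory kernel takes both signs has a stationary version of finite intensity. The classical sufficient condition discards the negative part of the kernel. We prove that stability always forces the Laplace transform of the kernel to stay below $1$ on $[0,\infty)$. This condition is also sufficient for a large class of kernels, which combine fast inhibition, excitation and slow inhibition. The excitation may then be arbitrarily strong, and the linearized dynamics may be exponentially unstable. The proof rests on the half-turn argument that Gadat, Miclo and Panloup used for speculative bubbles. We also find all the stable kernels of second order, critical cases included.

**Keywords:** Hawkes process; Inhibition; Stability; Volterra equation; Turning flow.

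**MSC2020:** 60G55, 60G10, 45D05.

## 1 Introduction

Hawkes processes [11] describe sequences of events in which each event changes the rate of the later ones. They are used for earthquakes, order books and spike trains. Events often inhibit as well as excite: a neuron is refractory just after a spike, and it adapts on longer time scales. One then needs to know whether the model has a stationary regime, since fitted models can run away in simulations [8].

For a nonnegative memory kernel $h$, the answer is the classical condition $\int h<1$. For a signed kernel, Brémaud and Massoulié [1] proved that $\int|h|<1$ suffices. Costa, Graham, Marsalle and Tran [3] relaxed this to $\int h_+<1$ for kernels with compact support; see also [2]. Neither condition gives any credit to inhibition. Raad and Löcherbach [13] exhibited systems with several populations which inhibition does stabilize.

The search for a necessary and sufficient condition led Costa, Maillard and Muraro to a discrete-time analogue. They classified memories of length two, away from the critical curve [4], and obtained partial results for length three [5]. These are the works closest to ours, and the stabilizing role of complex characteristic roots already appears in them. In continuous time, to our knowledge, the problem has remained open even for a difference of two exponentials.

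We solve it for the kernels satisfying hypothesis (H) below, and for all kernels of second order. For an arbitrary kernel we obtain a necessary condition and a sufficient one, which do not match in general.

The main idea comes from Gadat, Miclo and Panloup [7]. They turn a price model with memory into a planar process whose mean flow rotates. After half a turn, the mean price is negative whatever the positive starting price was, and this bounds the return time to zero. We apply this observation to the intensity of a Hawkes process. Half a turn erases a burst of activity of any size, and only the noise remains. That noise is of the order of the square root of the intensity, which is too small to sustain growth.

### 1.1 Modeling of inhibition

Throughout, $\mu>0$ and $h:\mathbb R_+\to\mathbb R$ is a bounded measurable function with
$$\int_0^\infty(1+t)|h(t)|\,dt<\infty .\tag{1}$$
We write $\hat h(s)=\int_0^\infty e^{-st}h(t)\,dt$, and $*$ denotes convolution on $\mathbb R_+$. The Hawkes process is a simple point process $N$ whose intensity, given its past, is
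$$\lambda_t=\Big(\mu+\int_{(-\infty,t)}h(t-s)\,N(ds)\Big)_+ .\tag{2}$$
As in [1], we only consider stationary regimes of finite mean. We call $(\mu,h)$ **stable** if (2) has a stationary solution with $\mathbb E N(0,1]<\infty$.

The events before time $0$ act on the future through the *field* $\xi(t)=\int_{(-\infty,0]}h(t-s)N(ds)$, $t\ge0$. A *finite past* is a field $\xi=\sum_{i=1}^n h(s_i+\cdot)$, with $n\geq0$ and $s_i\ge0$.

We call $(\mu,h)$ **globally stable** if it is stable and if the processes started from any two fields in $L^1(\mathbb R_+)$ can be coupled so that they almost surely coincide after a finite time. The stationary solution is then unique in law, and the process observed after time $t$ converges to it in total variation.

Our main class of kernels is defined as follows.

> **(H)** The kernel $h$ is $C^2$, and there are $\gamma_1>0$ and $\gamma_2\ge0$ such that
> $$h''+(\gamma_1+\gamma_2)h'+\gamma_1\gamma_2h\le0\quad\text{on }\mathbb R_+ .$$

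Under (H), we set $p=\gamma_1+\gamma_2$, $q=\gamma_1\gamma_2$ and $P(s)=s^2+ps+q$, so that $P(\partial)h\le0$. The hypothesis rules out rebounds of excitation during a silence.

**Lemma 1.** *Under (H), the set $\{\xi>0\}$ is an interval for every finite past $\xi$.*

**Proof.** The function $G=e^{-\gamma_1\cdot}*e^{-\gamma_2\cdot}$ is nonnegative and solves $P(\partial)G=0$, with $G(0)=0$ and $G'(0)=1$. Hence every $C^2$ function $f$ satisfies
$$f=f(0)(G'+pG)+f'(0)G+G*P(\partial)f .\tag{3}$$
Suppose that $\xi$ is positive at some time, and let $t_1$ be its next zero. Then $\xi'(t_1)\le0$, and (3) applied to $\xi(t_1+\cdot)$ shows that $\xi\le0$ after $t_1$. ∎

Here are two families of kernels satisfying (H).

- The $C^2$ kernels such that $e^{\gamma t}h(t)$ is concave for some $\gamma>0$.
- The mixtures $h(t)=\int e^{-\rho t}m(d\rho)$, where $m$ is a signed measure on $(0,\infty)$ with $\int(\rho^2+\rho^{-2})|m|(d\rho)<\infty$, nonnegative on $[\gamma_2,\gamma_1]$ and nonpositive elsewhere.

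For the second family, note that $P(\partial)e^{-\rho t}=(\rho-\gamma_1)(\rho-\gamma_2)e^{-\rho t}$. It contains the neuronal profile made of refractoriness, excitation and adaptation, and it allows polynomial tails.

### 1.2 Results

The central condition involves only real values of the Laplace variable:
$$\hat h(s)<1\qquad\text{for every } s\in[0,\infty).\tag{4}$$
We begin with what holds for every kernel.

**Proposition 2.**

*(i) If $(\mu,h)$ is stable, then (4) holds.*

*(ii) If some integrable $k\ge h$ satisfies $\operatorname{Re}\hat k(i\omega)<1$ for all $\omega\in\mathbb R$, then $(\mu,h)$ is globally stable.*

The choice $k=h_+$ in (ii) gives back the condition $\int h_+<1$. The choice $k=h$ takes inhibition into account, but it forces $1-\hat h$ to have no zero in the right half-plane. Our main result shows that, under (H), non-real zeros are harmless.

**Theorem 3.** *Assume (H). Then $(\mu,h)$ is stable if and only if (4) holds, and in that case it is globally stable.*

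**Remark 4.** This criterion puts no bound on $\int h_+$. For $\eta\ge1$, take
$$h(t)=e^{-t}\Big(\eta-\tfrac16\eta^4e^{\eta}(t-1)_+^3\Big).$$
Then $e^th(t)$ is concave. With $z=s+1$, we have $\hat h(s)=\eta/z-e^{\eta-z}(\eta/z)^4$. This is nonpositive for $z\le\eta$ and smaller than $1$ for $z>\eta$. So the process is stable, although $\int h_+\ge(1-e^{-1})\eta$.

We next consider the *second order kernels*, that is, the solutions of
$$h''+ph'+qh=0,\qquad p,q>0 .\tag{5}$$
They are a continuous-time counterpart of the memories of length two in [4]. When $p^2<4q$ they oscillate, so rebounds do occur.

**Theorem 5.** *Let $h$ solve (5). Then $(\mu,h)$ is stable if and only if*
$$\int_0^\infty h<1\qquad\text{and}\qquad h(0)<p+\min\big(p,\,2\sqrt q\big)\sqrt{1-\int_0^\infty h}\ .\tag{6}$$
*In that case it is globally stable.*

**Remark 6.** For $h(t)=Ae^{-at}-Be^{-bt}$ with $a,b>0$, the criterion reads
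$$\frac Aa-\frac Bb<1,\qquad A-B<a+b+2\sqrt{ab\Big(1-\frac Aa+\frac Bb\Big)} .$$
The linear equation obtained by deleting the positive part in (2) has exponentially growing solutions as soon as $A-B>a+b$.

Theorem 5 also shows that (H) cannot be dropped from Theorem 3. The kernel $h(t)=e^{-\gamma t}\cos t$ satisfies $\hat h\le1/2$ on $[0,\infty)$ for every $\gamma>0$. Yet it is stable exactly when $\gamma>2-\sqrt3$.

Section 2 constructs the process and reduces stability to a bound on the mean number of events. Section 3 proves Proposition 2 and Theorem 3, and Section 4 proves Theorem 5. The construction of the stationary regime is left to the appendix.

## 2 Preliminaries and simplifications

### 2.1 Construction and coupling

We use the Poisson embedding of [1]. Let $\Pi$ be a Poisson measure of unit intensity on $(0,\infty)^2$, with filtration $(\mathcal F_t)$ in the first variable. For $\xi\in L^1(\mathbb R_+)$, define $N=N^\xi$, one point after the other, by
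$$N(dt)=\Pi\big(dt\times(0,\lambda_t]\big),\qquad\lambda_t=\Big(\mu+\xi(t)+\int_{(0,t)}h(t-s)N(ds)\Big)_+ .\tag{7}$$
We have $\lambda_t\le\mu+|\xi(t)|+\|h\|_\infty N(0,t)$. Gronwall's lemma, applied up to the $n$-th point, shows that there is no explosion and that
$$\mathbb E N(0,t]\le(\mu t+\|\xi\|_1)\,e^{\|h\|_\infty t}.\tag{8}$$
If $\xi$ is bounded, then $t\mapsto\mathbb E\lambda_t$ is locally bounded. We denote by $M_t=N(0,t]-\int_0^t\lambda_s\,ds$ the compensated martingale. The field at time $t$,
$$\xi_t=\xi(t+\cdot)+\int_{(0,t]}h(t-s+\cdot)\,N(ds),$$
is a Markov process in $L^1(\mathbb R_+)$.

By (1), the field $\xi_0$ of a stationary solution of finite mean is almost surely in $L^1$. The intensity of a point process determines its law [12]. So, given its past, such a solution is distributed on $(0,\infty)$ as $N^{\xi_0}$.

**Lemma 7.** *For $\xi,\xi'\in L^1(\mathbb R_+)$, we have $\mathbb P(N^\xi=N^{\xi'})\ge\exp(-\|\xi-\xi'\|_1)$.*

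**Proof.** Let $\tau$ be the first time at which only one of the two processes has a point. Up to $\tau$, their intensities differ by at most $|\xi(t)-\xi'(t)|$. Thus $\varphi(t)=\mathbb P(\tau>t)$ is absolutely continuous and satisfies $\varphi'\ge-|\xi-\xi'|\varphi$. ∎

### 2.2 Reduction to a mean bound

**Proposition 8.** *The pair $(\mu,h)$ is globally stable as soon as*
$$\sup_{t\ge1}\frac1t\,\mathbb E N^\xi(0,t]<\infty\qquad\text{for every finite past }\xi.\tag{9}$$

This is proved in the appendix. In what follows, deterministic constants may depend on $\mu$, $h$ and the finite past under consideration.

## 3 Mean intensity estimates

### 3.1 General kernels

**Proof of Proposition 2.** (i) Consider a stationary solution with mean intensity $m<\infty$. Taking expectations in (2) gives $m\ge\mu+m\hat h(0)$, so $\hat h(0)<1$.

Let $s>0$, and let $I$ be the conditional expectation of $\int_{(0,\infty)}e^{-st}N(dt)$ given the past at time $0$. It is finite and nonnegative. Bounding the positive part in (7) from below by its argument, we get
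$$I\ge\frac\mu s+\hat\xi_0(s)+\hat h(s)\,I .$$
If $\hat h(s)\ge1$, it follows that $\|\xi_0\|_1\ge\mu/s$ almost surely.

Choose $L$ such that $\|\xi_0(L+\cdot)\|_1<\mu/s$ with positive probability. Given the past, there is no point in $(0,L]$ with probability $\exp(-\int_0^L(\mu+\xi_0)_+)>0$, and then $\xi_L=\xi_0(L+\cdot)$. Hence $\|\xi_L\|_1<\mu/s$ with positive probability. This contradicts stationarity.

(ii) We adapt the energy argument behind the circle criterion of control theory [15]. By the Riemann–Lebesgue lemma, $\theta=\sup_\omega\operatorname{Re}\hat k(i\omega)<1$.

Start from a finite past, and put $R_s=\int_{(0,s)}h(s-v)\,dM_v$. Since $x_+^2=x_+x$ and $\lambda\ge0$,
$$\lambda^2=\lambda\,(\mu+\xi+h*\lambda+R)\le\lambda\,(\mu+\|\xi\|_\infty+k*\lambda+R).$$
Plancherel's formula gives $\int_0^t\lambda\,(k*\lambda)\le\theta\int_0^t\lambda^2$. Therefore
$$(1-\theta)\|\lambda\|_{L^2(0,t)}\le(\mu+\|\xi\|_\infty)\sqrt t+\|R\|_{L^2(0,t)} .$$
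Let $a=t^{-1}\mathbb EN(0,t]$. We have $a\sqrt t\le\mathbb E\|\lambda\|_{L^2(0,t)}$, and the martingale isometry gives $\mathbb E\|R\|^2_{L^2(0,t)}\le\|h\|_2^2\,at$. So
$$(1-\theta)a\le\mu+\|\xi\|_\infty+\|h\|_2\sqrt a ,$$
which proves (9). ∎

### 3.2 Kernels without rebound

We now prove Theorem 3. By Propositions 2(i) and 8, it is enough to deduce (9) from (H) and (4).

Fix a finite past $\xi$. Set $K=\max(0,-h(0))$ and $\bar\mu=\mu+K$, and define
$$X_t=\bar\mu+\xi(t)+\int_{(0,t]}h(t-s)N(ds).$$
This process is right-continuous, and it is $C^2$ between the points of $N$. We write $X'$ for its right derivative.

We have $\lambda_t=(X_{t-}-K)_+$, and a point can occur only where $\lambda_t>0$. The shift by $K$ thus ensures that
$$X_{t-}>0\ \text{ and }\ X_t>0\qquad\text{at every point }t>0\text{ of }N.\tag{10}$$

#### 3.2.1 The case $\gamma_2=0$

Here $h'+\gamma_1h$ is nonincreasing. It is also nonnegative, since otherwise $h$ would eventually stay below a negative constant, contradicting (1). This has two consequences.

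First, $e^{\gamma_1t}h(t)$ is nondecreasing, so $h$ can only change sign from negative to positive. Hence $\int_0^th\le\theta:=\max(0,\hat h(0))<1$ for all $t$.

Second, $X'+\gamma_1X>0$ between points. Together with (10), this gives $X\ge-|X_0|$.

It follows that $\lambda_t\le C+\int_{(0,t)}h(t-s)N(ds)$. Integrating in time, we obtain $\mathbb EN(0,t]\le Ct+\theta\,\mathbb EN(0,t]$, which is (9).

#### 3.2.2 The case $\gamma_2>0$

Let $r$ be the resolvent of $h$, that is, the continuous solution of $r=h+h*r$. With $G$ as in Lemma 1, set
$$u=G+r*G,\qquad T=\inf\{t>0:u(t)\le0\}\in(0,\infty].$$
The function $u$ is $C^1$, with $u'=G'+r*G'$, $u(0)=0$ and $u'(0)=1$.

We call $T$ the *half-turn time*. For a second order kernel such that $1-\hat h$ has zeros $\sigma\pm i\omega$, it equals $\pi/\omega$, which is the time used in [7]. The link between the absence of real characteristic roots and the oscillation of solutions is classical for delay equations [10].

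**Lemma 9.** *Under (4), the functions $u$, $u'$ and $r$ are bounded on $[0,T)$, and $u$ and $r$ are integrable there.*

**Proof.** This is clear if $T<\infty$, so assume that $T=\infty$. Then $u\ge0$, and $u$ grows at most exponentially. Let $s_0$ be the abscissa of convergence of $\hat u$. For $\operatorname{Re}s>\max(s_0,0)$,
$$\hat u(s)\,(1-\hat h(s))\,P(s)=1 .$$
By Landau's theorem [14, Ch. II, Thm 5b], a finite abscissa of convergence of the Laplace transform of a nonnegative function is a singular point. If $s_0>0$, condition (4) would extend $\hat u$ holomorphically near $s_0$. So $s_0\le0$.

Letting $s\downarrow0$, we find $\int u=1/(q(1-\hat h(0)))<\infty$. The identity above therefore extends to $\operatorname{Re}s\ge0$, and $1-\hat h$ has no zero there. For an integrable $h$, this implies $r\in L^1$, by the Paley–Wiener theorem [9, Ch. 2, Thm 4.1]. Finally, $r=h+h*r$, $u=G+r*G$ and $u'=G'+r*G'$ are bounded. ∎

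The next lemma shows that a burst always starts with a bounded slope, however large the previous bursts were.

**Lemma 10.** *There is a deterministic $C_0>0$ such that $X'_\tau\le C_0$ whenever $X_\tau=0$.*

**Proof.** Put $W=X'+\gamma_1X$ and $C_0=\max(W_0,\gamma_1\bar\mu)$. By (H), between points we have
$$W'\le\gamma_2(\gamma_1\bar\mu-W).$$
We may assume that $\tau>0$ and $X'_\tau>0$. By (10), $\tau$ is not a point, so $X<0$ just before $\tau$. Let $(\tau_0,\tau)$ be the largest interval of positive times ending at $\tau$ on which $X<0$. By (10) again, there is no point in $(\tau_0,\tau]$.

If $\tau_0>0$, then $X_{\tau_0}\le0$ by right-continuity, so $\tau_0$ is not a point. Hence $X_{\tau_0}=0$ and $X'_{\tau_0}\le0$, which gives $W_{\tau_0}\le0$. If $\tau_0=0$, then $W_{\tau_0}=W_0$.

In both cases $W_{\tau_0}\le C_0$, and the differential inequality yields $X'_\tau=W_\tau\le C_0$. ∎

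For $t>0$, set $t_-=(t-T)_+$, with $t_-=0$ if $T=\infty$, and
$$M_t^*=\sup_{t_-\le v\le t}\Big|\int_{(t_-,v]}r(t-s)\,dM_s\Big| .$$
The following pathwise bound is the half-turn argument.

**Proposition 11.** *There is a deterministic $C>0$ such that $X_t\le C+2M_t^*$ for all $t>0$.*

**Proof.** **Step 1.** *The dynamics during a burst.* Let $\tau\in[t_-,t]$, and suppose that $X\ge0$ on $[\tau,t]$. On $(\tau,t]$ we have
$$N(ds)=X_s\,ds+dM_s-e_s\,ds,\qquad e_s=\min(X_s,K)\in[0,K].$$
Put $f=\bar\mu+\xi_\tau$. Then $f(0)=X_\tau$, $f'(0)=X'_\tau$, and $P(\partial)f\le q\bar\mu$ by (H). For $v\in[\tau,t]$,
$$X_v=f(v-\tau)+\int_\tau^vh(v-s)X_s\,ds+\int_{(\tau,v]}h(v-s)\,(dM_s-e_s\,ds).$$
Since $M$ has finite variation, we can solve this linear Volterra equation path by path:
$$X_t=(f+r*f)(t-\tau)+\int_{(\tau,t]}r(t-s)\,(dM_s-e_s\,ds).$$
By (3),
$$f+r*f=X_\tau(u'+pu)+X'_\tau u+u*P(\partial)f .$$
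Now $u\ge0$ on $[0,t-\tau]$, because $t-\tau\le T$. We deduce that
$$X_t\le X_\tau\,(u'+pu)(t-\tau)+X'_\tau\,u(t-\tau)+C_1+2M_t^*,\tag{11}$$
where $C_1=q\bar\mu\int_0^Tu+K\int_0^T|r|$ is finite by Lemma 9.

**Step 2.** *The choice of $\tau$.* We may assume that $X_t>0$. There are three cases.

- *The process $X$ takes a nonpositive value in $[t_-,t]$.* Let $\tau$ be the supremum of the times in $[t_-,t]$ at which it does. By (10), $X$ cannot leave $(-\infty,0]$ by a jump. So $X_\tau=0$ and $X\ge0$ on $[\tau,t]$. By Lemma 10, the first two terms of (11) add up to at most $C_0\sup_{[0,T)}u$.
- *The process $X$ is positive on $[t_-,t]$, and $t\ge T$.* Take $\tau=t-T$. Then $u(T)=0$ and $u'(T)\le0$. So the first two terms of (11) are nonpositive, whatever the sizes of $X_\tau$ and $X'_\tau$.
- *The process $X$ is positive on $[0,t]$, and $t<T$.* Take $\tau=0$. The first two terms of (11) are deterministic, and they are bounded by Lemma 9. ∎

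**End of the proof of Theorem 3.** Let $S(t)=\sup_{s\le t}\mathbb E\lambda_s$, which is finite. For fixed $t$, the process inside the supremum defining $M_t^*$ is a martingale in $v$. Doob's inequality gives
$$\mathbb E\big[(M_t^*)^2\big]\le4\int_{t_-}^tr(t-s)^2\,\mathbb E\lambda_s\,ds\le4\|r\|^2_{L^2(0,T)}S(t).$$
For each $t>0$ we have $\lambda_t\le(X_t)_+$ almost surely.  Proposition 11 then yields
$$S(t)\le C+4\|r\|_{L^2(0,T)}\sqrt{S(t)} .$$
The norm of $r$ is finite by Lemma 9. So $S$ is bounded, and (9) follows. ∎

## 4 Second order kernels and turning flows

This section proves Theorem 5. Let $h$ solve (5), and set $P(s)=s^2+ps+q$, $\alpha=h(0)$ and $\beta=h'(0)+ph(0)$. Then $\hat h(s)=(\alpha s+\beta)/P(s)$, so
$$1-\hat h=\frac\Delta P,\qquad\Delta(s)=s^2+p_1s+q_1,\qquad p_1=p-\alpha,\quad q_1=q-\beta=q(1-\hat h(0)).$$
The two conditions can be rewritten as follows:

- (4) means that $q_1>0$ and $p_1/\sqrt{q_1}>-2$;
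- (6) means that $q_1>0$ and $p_1/\sqrt{q_1}>-\min(2,p/\sqrt q)$.

If $p\ge2\sqrt q$, they coincide and (H) holds, so Theorem 3 applies. If (4) fails, so does (6), and Proposition 2(i) applies. We therefore assume from now on that (4) holds and that $P$ has roots $-\gamma\pm i\nu$, with $\gamma,\nu>0$.

### 4.1 The planar process

As in [7], the memory can be stored in one extra coordinate. The solutions of (5) form a plane of fields which is preserved by the dynamics. It contains the finite pasts and the field of any stationary solution of finite mean. Put
$$Z_t=\big(\mu+\xi_t(0),\ p\mu+\xi_t'(0)+p\,\xi_t(0)\big).$$
This is a Markov process in $\mathbb R^2$. The intensity is the positive part of the first coordinate of $Z_{t-}$, and
$$dZ_t=\big(F(Z_t)+(0,q\mu)\big)dt+(\alpha,\beta)\,dM_t,\qquad F(x,y)=(y-px+\alpha x_+,\ -qx+\beta x_+).\tag{12}$$

The vector field $F$ is Lipschitz and positively homogeneous. On $\{\pm x\ge0\}$ it is given by the matrices
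$$A_+=\begin{pmatrix}-p_1&1\\-q_1&0\end{pmatrix},\qquad A_-=\begin{pmatrix}-p&1\\-q&0\end{pmatrix},$$
whose characteristic polynomials are $\Delta$ and $P$.

Let $\Phi_t$ be the flow of $F$. By (8), $\mathbb E_zM_t^2\le C_L(1+|z|)$ for $t\le L$. Gronwall's lemma in (12) then gives, with another constant,
$$\sup_{t\le L}\mathbb E_z|Z_t-\Phi_tz|\le C_L\sqrt{1+|z|}.\tag{13}$$

The behaviour of such two-zone flows is known [6], and we recall what we need.

Suppose first that $\Delta$ has real roots. They are negative by (4), and (6) holds. An orbit that enters $\{x>0\}$ through the axis $\{x=0\}$ never leaves it, so every orbit changes sides at most twice. Both matrices are exponentially stable. Hence $|\Phi_Lz|\le|z|/2$ for all $z$, once $L$ is large.

Suppose now that $\Delta$ has roots $\sigma\pm i\omega$, with $\omega>0$. The orbit of $(0,1)$ makes a half-turn in $\{x>0\}$ in time $\pi/\omega$, and reaches $(0,-e^{\pi\sigma/\omega})$. It then makes a half-turn in $\{x<0\}$ in time $\pi/\nu$. Every nonzero point lies on a positive multiple of this orbit, so
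$$\Phi_Lz=\varrho z\ \text{ for all }z,\qquad L=\frac\pi\omega+\frac\pi\nu,\qquad\varrho=\exp\Big(\pi\Big(\frac\sigma\omega-\frac\gamma\nu\Big)\Big).$$
With the increasing function $\psi(x)=x/\sqrt{1-x^2}$, we have $\sigma/\omega=\psi(-p_1/(2\sqrt{q_1}))$ and $\gamma/\nu=\psi(p/(2\sqrt q))$. Thus (6) is equivalent to $\varrho<1$.

### 4.2 The contracting case

Assume (6). In both situations above, (13) gives $\mathbb E_z|Z_L|\le\kappa|z|+C$ for some $L$ and some $\kappa<1$. By the Markov property, $\sup_n\mathbb E_z|Z_{nL}|<\infty$. Together with (8), this proves (9), and $(\mu,h)$ is globally stable.

### 4.3 The expanding and critical cases

Assume that $\varrho\ge1$. Then $\sigma>0$, and $h(0)=2\gamma+2\sigma>0$.

**Lemma 12.** *There are a positively homogeneous function $V$, comparable to $|z|$, and a number $R$ such that*
$$\mathbb E_zV(Z_L)>V(z)\qquad\text{whenever }V(z)>R.\tag{14}$$

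**Proof.** If $\varrho>1$, take $V(z)=|z|$ and use (13).

Now let $\varrho=1$, so that the orbit $z(t)=(x(t),y(t))$ of $(0,1)$ is a closed $C^1$ curve. Set $w=y\dot x-x\dot y$. Then $w(0)=1$. Liouville's formula gives $\dot w=2\sigma w$ where $x>0$, and $\dot w=-2\gamma w$ where $x<0$. So $w>0$, and the curve turns once around the origin with a strictly monotone angle.

Moreover, $\det(\dot z,\ddot z)=-w\det A_\pm<0$, so the curve bounds a convex set. Let $V$ be the gauge of this set. It is convex, Lipschitz and $C^1$ away from the origin. We set $\nabla V(0)=0$, so that $\nabla V\cdot F=0$ everywhere.

Along the curve, $\nabla V\cdot z=1$ and $\nabla V\cdot\dot z=0$, hence $\partial_yV=\dot x/w$. The function $\partial_yV$ is homogeneous of degree $0$. So for every $z\ne0$, an integration by parts over one period gives
$$\int_0^L\partial_yV(\Phi_tz)\,dt=\int_0^L\frac{\dot x}w\,dt=\int_0^L\frac{x\dot w}{w^2}\,dt=:c .$$
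Since $\dot w$ has the sign of $x$, we have $c>0$.

Between jumps, $Z$ visits the origin only at isolated times, because its velocity there is $(0,q\mu)$. By convexity, a jump from $z$ changes $V$ by at least $\nabla V(z)\cdot(\alpha,\beta)$. It follows from (12) that
$$\mathbb E_zV(Z_L)-V(z)\ge q\mu\,\mathbb E_z\int_0^L\partial_yV(Z_t)\,dt .$$
The function $\partial_yV$ is bounded and continuous away from $0$, and $|\Phi_tz|$ is comparable to $|z|$. By (13), the right-hand side tends to $q\mu c>0$ as $|z|\to\infty$. ∎

**End of the proof of Theorem 5.** Suppose that a stationary solution of finite mean exists. Then $\mathbb E|Z_0|<\infty$. By (14) and Jensen's inequality,
$$\mathbb E_z\big(V(Z_L)-R\big)_+\ge\big(V(z)-R\big)_+ ,$$
and the inequality is strict when $V(z)>R$. Integrating against the stationary law shows that $V(Z_0)\le R$ almost surely. So the stationary law of $Z$ has bounded support.

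There is then a deterministic $t_0$ such that $|\xi_0(t)|\le\mu/2$ for all $t\ge t_0$. Choose $\varepsilon>0$ such that $h\ge h(0)/2$ on $[0,\varepsilon]$.

With positive probability there is no point in $(0,t_0]$. On this event, $\lambda\ge\mu/2$ on $(t_0,t_0+\varepsilon]$. For any $n$, this interval therefore contains at least $n$ points with positive probability. The first coordinate of $Z_{t_0+\varepsilon}$ then exceeds $nh(0)/2$. For large $n$, this contradicts the boundedness of the support. ∎

## 5 Conclusion

Under (H), a Hawkes process is unstable only when $1-\hat h$ has a zero on $[0,\infty)$. An unstable mode that rotates drives the intensity back to the level of the noise within half a turn, and the next burst starts small. For oscillating kernels of second order, the silent phase rotates too, and stability is decided by the product of two half-turn multipliers.

We do not obtain an exact criterion for arbitrary kernels. Outside (H) and (5), only the two conditions of Proposition 2 apply, and Remark 6 shows that (4) alone cannot be the general answer. Sign-changing kernels with compact support and multivariate processes are the natural next cases.

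## Appendix: On the stationary regime

We prove Proposition 8. The coupling step follows the method of [1]. Set $H(t)=\int_t^\infty|h|$, which is integrable by (1).

**Step 1.** *Coupling of finite pasts.* For a finite past $\xi$,
$$\frac1t\int_0^t\mathbb E\|\xi_s\|_1\,ds\le\|\xi\|_1+\|H\|_1\,\frac{\mathbb EN^\xi(0,t]}t .$$
So, for two finite pasts $\xi$ and $\xi'$, condition (9) provides times $t_n\to\infty$ along which $\mathbb E\|\xi_{t_n}-\xi'_{t_n}\|_1$ is bounded. By Fatou's lemma, $\liminf_n\|\xi_{t_n}-\xi'_{t_n}\|_1<\infty$ almost surely.

Let $E$ be the event that $N^\xi$ and $N^{\xi'}$ eventually coincide. Lemma 7 gives
$$\mathbb P(E\mid\mathcal F_{t_n})\ge\exp\big(-\|\xi_{t_n}-\xi'_{t_n}\|_1\big).$$
The left-hand side converges almost surely to $\mathbf 1_E$, by Lévy's theorem. Hence $\mathbb P(E)=1$.

**Step 2.** *Coupling of arbitrary fields.* Let $\xi\in L^1$. At time $t$, the field $\xi_t$ is the sum of $\xi(t+\cdot)$ and a finite past, while the field of $N^0$ is a finite past. Condition on $\mathcal F_t$, and apply Lemma 7 and Step 1. This shows that $N^\xi$ and $N^0$ eventually coincide with probability at least $\exp(-\|\xi(t+\cdot)\|_1)$. This bound tends to $1$ as $t\to\infty$.

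**Step 3.** *An invariant law.* Start from $\xi=0$, and let $C$ be the supremum in (9). For $t\ge1$, let $\pi_t$ be the law of $\xi_s$ when $s$ is chosen uniformly in $[0,t]$.

Given $\varepsilon>0$, choose $L$ with $C\int_L^\infty H\le\varepsilon^2$, and then $n\ge CL/\varepsilon$. The mean number of points in $(s-L,s]$ is at most $CL$. The older points contribute at most $\varepsilon^2$ to the mean $L^1$ norm of the field. So, with $\pi_t$-probability at least $1-2\varepsilon$, the field lies within distance $\varepsilon$ of
$$\Big\{\sum_{i=1}^jh(s_i+\cdot):\ j\le n,\ s_i\in[0,L]\Big\}.$$
This set is compact, since translations are continuous in $L^1$. Hence the family $(\pi_t)_{t\ge1}$ is tight.

By Lemma 7, the semigroup of $(\xi_t)$ preserves bounded continuous functions. The Krylov–Bogolyubov argument then shows that any limit point $\pi$ of $\pi_t$, as $t\to\infty$, is invariant.

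**Step 4.** *The stationary solution.* Under the initial law $\pi$, the pair formed by $N$ and $(\xi_t)$ is stationary. We extend it to all real times.

For each $j$, the map $\xi\mapsto\mathbb E[N^\xi(0,1]\wedge j]$ is bounded and continuous, by Lemma 7. Its integral against $\pi_t$ is at most $C(t+1)/t$. Letting $t$ and then $j$ tend to infinity gives $\mathbb EN(0,1]\le C$.

Finally, we have
$$\xi_t=\xi_{t-n}(n+\cdot)+\int_{(t-n,t]}h(t-s+\cdot)\,N(ds).$$
As $n\to\infty$, the first term tends to $0$ in probability, by stationarity. The second converges in $L^1$, because $H$ is integrable. Thus $\xi_t=\int_{(-\infty,t]}h(t-s+\cdot)N(ds)$, and $N$ has intensity (2). ∎
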